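\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vol}{\operatorname{vol}}

\title{Common transversals in Polish groups: optimal Borel rank and closed subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ando and Thom proved that a compact subgroup of a Polish group has a Borel common transversal for its left and right cosets if it satisfies an index condition. They asked for a bound on the Borel rank. We show that the transversal can always be chosen $G_\delta$ and that this is optimal. It can be chosen $F_\sigma$ in every such ambient group exactly when the subgroup is a Lie group, and a locally closed one need not exist even then. We also characterize the existence of a Borel common transversal for arbitrary closed subgroups. As an application, two lattices of equal covolume in a second countable locally compact group have a common Borel fundamental domain.
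\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a group with subgroups $H$ and $K$. We call $T\subset G$ a \emph{common transversal} for $(H,K)$ if
\[G=\bigsqcup_{t\in T}tK=\bigsqcup_{t\in T}Ht,\]
and a common transversal for $H$ if moreover $K=H$. Two cosets $xK$ and $Hy$ meet exactly when they lie in the same double coset. Counting the cosets of both kinds in $HgK$, one sees that a common transversal exists if and only if the \emph{index condition}
\[[H:H\cap gKg^{-1}]=[K:K\cap g^{-1}Hg]\qquad(g\in G)\]
holds. This criterion goes back to Ore \cite{Ore}.

In a topological group one wants $T$ to be regular. Appelgate and Onishi \cite{AO} found closed common transversals in profinite groups. Ando and Thom \cite[Theorem 1.1]{AT} proved that a compact subgroup of a Polish group has a Borel common transversal whenever the index condition holds. They verified this condition in many cases, for instance when $G$ is compact or $H$ is a compact Lie group. In \cite[Remark 4.6]{AT} they posed the problem whether the transversal can be found at a specific level of the Borel hierarchy, or even locally closed. Our first two theorems solve this problem.

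\begin{theorem}\label{thm:Gdelta}
Let $H,K$ be compact subgroups of a Polish group $G$ which satisfy the index condition. Then $(H,K)$ has a common transversal which is a $G_\delta$ subset of $G$.
\end{theorem}

\begin{theorem}\label{thm:Lie}
For a compact metrizable group $H$, the following are equivalent.
\begin{enumerate}
\item $H$ is a Lie group.
\item For every inclusion $H\le G$ in a Polish group which satisfies the index condition, $H$ has an $F_\sigma$ common transversal.
\end{enumerate}
The transversal in $(2)$ is automatically $G_\delta$ as well.
\end{theorem}

Thus the class $G_\delta$ in Theorem \ref{thm:Gdelta} is optimal. It is already optimal for compact abelian $G$ (Example \ref{ex:torus}), and $\{\pm1\}\le{\rm SU}(2)$ has no locally closed transversal (Example \ref{ex:SU2}).

Next we drop compactness. For closed subgroups the index condition no longer guarantees a Borel common transversal (Example \ref{ex:affine}). The additional obstruction is measure theoretic, and it lives on the union $G_c$ of those double cosets which contain only countably many cosets of either kind. Call $S\subset G$ a \emph{partial transversal} if the quotient maps to $G/K$ and to $H\backslash G$ are injective on $S$. Two $\sigma$-finite Borel measures, $\mu$ on $G_c/K$ and $\nu$ on $H\backslash G_c$, are \emph{compatible} if
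\[\mu(SK/K)=\nu(H\backslash HS)\]
for every Borel partial transversal $S\subset G_c$. We say that $(H,K)$ satisfies the \emph{covolume condition} if compatible measures always have the same total mass in $[0,\infty]$.

\begin{theorem}\label{thm:closed}
Let $H,K$ be closed subgroups of a Polish group $G$. Then $(H,K)$ has a Borel common transversal if and only if it satisfies the index condition and the covolume condition.
\end{theorem}

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}
\item Let $H,K$ be closed subgroups of a Polish group, neither of which has an open subgroup of infinite index; for example, each is connected or compact. Then the index condition alone implies that $(H,K)$ has a Borel common transversal.
\item Two lattices in a second countable locally compact group have a Borel common transversal if and only if they have the same covolume. In particular, every lattice has a Borel common transversal.
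\end{enumerate}
\end{corollary}

Up to null sets, part (2) was proved by Han and Wang \cite{HW} for $\R^d$, and by Dutkay, Han, Jorgensen and Picioroaga \cite{DHJP} for uniform lattices in groups of polynomial growth. See \cite{GK} for bounded fundamental domains in $\R^d$.

The proof in \cite{AT} rests on Mauldin's parametrization theorem \cite{Mau} and treats the double cosets of each finite size separately. For Theorem \ref{thm:Gdelta} we prove a Baire class one parametrization theorem for compact group actions. We also need an argument which handles finite and infinite orbits together, since a countable union of $G_\delta$ sets need not be $G_\delta$. Theorem \ref{thm:closed} combines Nadkarni's theorem \cite{Nad} on $G_c$ with a recent coding theorem of Hu \cite{Hu} on its complement.

\section{The covolume condition}

In this section $H,K$ are closed subgroups of a Polish group $G$. We show that the covolume condition is the only obstruction on $G_c$, and we verify it in the cases needed for Corollary \ref{cor:main}.

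Put $X=G/K$ and $Y=H\backslash G$. These are Polish spaces, and the quotient maps have Borel sections \cite[\S1.2]{BK}. We fix a Borel section $s\colon X\to G$. The group $H$ acts continuously on $X$, and $K$ acts continuously on $Y$ by $k\cdot Hg=Hgk^{-1}$.

A closed subgroup of a Polish group has countable index if and only if it is open. The points whose stabilizer contains a given identity neighborhood form a closed set, so the points with countable orbit form an $F_\sigma$ set. Hence $G_c$, $X_c=G_c/K$ and $Y_c=H\backslash G_c$ are Borel. Let $E$ be the equivalence relation on $V=X_c\sqcup Y_c$ of lying in the same double coset.

We use freely that injective Borel images of Borel sets are Borel. We also use the Borel Schr\"oder--Bernstein construction: Borel injections $\alpha\colon A\to B$ and $\beta\colon B\to A$ yield a Borel bijection $A\to B$ which agrees with $\alpha$ on a Borel set and with $\beta^{-1}$ on its complement \cite[\S15]{Kec}.

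\begin{lemma}\label{lem:lift}
The relation $E$ is a countable Borel equivalence relation. If $\theta\colon X_c\to Y_c$ is a Borel bijection with graph in $E$, then $G_c$ contains a Borel set meeting every coset $gK\subset G_c$ and every coset $Hg\subset G_c$ exactly once.
\end{lemma}

\begin{proof}
Choose dense sequences $(h_n)$ in $H$ and $(k_n)$ in $K$. Stabilizers of points of $V$ are open. So the class of $x\in X_c$ consists of the points $h_nx$ and $Hs(x)k_n$, and the class of $y\in Y_c$ meets $Y_c$ in the points $yk_n$. This shows that $E$ is Borel. Put $t(x)=s(x)k_n$, where $n$ is least with $Hs(x)k_n=\theta(x)$. Then $t(X_c)$ is the required set.
\end{proof}

A measure is $E$-\emph{invariant} if it is preserved by all partial Borel injections with graph in $E$. We use Nadkarni's theorem in the following form; see \cite{Nad}, \cite[Theorem 4.3.1]{BK} and \cite[\S\S2--3]{DJK}.

\begin{theorem}[Nadkarni]\label{thm:Nad}
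Let $F$ be a countable Borel equivalence relation on a standard Borel space $W$, and let $B\subset W$ be a Borel set meeting every class. Then there is a $\sigma$-finite $F$-invariant measure $m$ with $m(B)=1$, or there is a Borel injection $W\to B$ with graph in $F$.
\end{theorem}

The next proof is the standard comparison argument for equidecomposability; compare \cite{Chen}, and \cite{DHJP} for the version modulo null sets.

\begin{proposition}\label{prop:countable}
The covolume condition holds if and only if there is a Borel bijection $X_c\to Y_c$ with graph in $E$.
\end{proposition}

\begin{proof}
Given such a bijection, Lemma \ref{lem:lift} provides a Borel partial transversal which maps onto both $X_c$ and $Y_c$. Hence compatible measures have the same mass.

Conversely, assume the covolume condition. The restrictions to $X_c$ and $Y_c$ of a $\sigma$-finite $E$-invariant measure $m$ are compatible, so $m(X_c)=m(Y_c)$. By symmetry and Schr\"oder--Bernstein, it suffices to find a Borel injection $X_c\to Y_c$ with graph in $E$.

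By the Feldman--Moore theorem \cite{FM}, $E$ is the union of the graphs of Borel bijections $\gamma_1,\gamma_2,\dots$ of $V$. At step $n$, match each still unmatched $x\in X_c$ with $\gamma_nx$, provided that $\gamma_nx$ is a still unmatched point of $Y_c$. This defines a Borel injection $\theta\colon X_c\setminus R\to Y_c$, where $R$ is the set of points of $X_c$ which are never matched. Let $V'=\bigcup_n\gamma_nR$ be the saturation of $R$. No class contains unmatched points of both kinds, so $\theta$ maps $(X_c\cap V')\setminus R$ onto $B=Y_c\cap V'$.

Suppose that a $\sigma$-finite invariant measure $m$ concentrated on $V'$ has $m(B)=1$. Then $m(R)>0$, and $m(X_c)=1+m(R)>m(Y_c)$, a contradiction. Theorem \ref{thm:Nad} therefore gives a Borel injection $X_c\cap V'\to B$ with graph in $E$. Extend it by $\theta$ outside $V'$.
\end{proof}

\begin{proposition}\label{prop:covol}
The covolume condition holds in each of the following cases.
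\begin{enumerate}
\item The index condition holds, and neither $H$ nor $K$ has an open subgroup of infinite index.
\item $G$ is locally compact, and $H,K$ are lattices of the same covolume.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Each $E$-class meets $X_c$ and $Y_c$ in finite sets of the same size. Match them in increasing order with respect to a Borel linear order on $V$, and apply Proposition \ref{prop:countable}.

(2) This is a mass transport computation. Here $G_c=G$, and $G$ is unimodular with Haar measure $\vol$. Choose Borel sets $F,F'$ with $G=\bigsqcup_{k\in K}Fk=\bigsqcup_{h\in H}hF'$. Let $\mu,\nu$ be compatible. The two measures on $G$ given by
\[A\mapsto\int_X|A\cap x|\,d\mu(x),\qquad A\mapsto\int_Y|A\cap y|\,d\nu(y)\]
agree on Borel partial transversals. The sets $Fk\cap hF'$ form a countable partition of $G$ into partial transversals, so both formulas define the same $\sigma$-finite measure $m$. For all $a,b\in G$, the first formula gives $m(a^{-1}F)=\mu(X)$ and the second gives $m(F'b)=\nu(Y)$.

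We compute the $(\vol\otimes m)$-measure of $\{(a,g): a^{-1}\in F',\ ag\in F\}$ in two ways. Integrating first over $g$ gives $\vol(F')\mu(X)$. Substituting $b=ag$ for fixed $g$ turns the set into $\{(b,g):b\in F,\ g\in F'b\}$, which has measure $\vol(F)\nu(Y)$. Since $0<\vol(F)=\vol(F')<\infty$, we get $\mu(X)=\nu(Y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:Gdelta}}

All spaces in this section are separable and metrizable, and all actions are continuous. A space with an action of a compact group has an invariant compatible metric. Its orbit space is again separable and metrizable, and the orbit map is open.

A map is \emph{$F_\sigma$-measurable} if preimages of open sets are $F_\sigma$. A map into $2^\N$ has this property exactly when each coordinate has $F_\sigma$ level sets. Recall that finite Boolean combinations of open sets are both $F_\sigma$ and $G_\delta$.

We begin with two lemmas on Lie groups and manifolds.

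\begin{lemma}\label{lem:slice}
Let a compact Lie group $L$ act on $W$. There are a countable partition of $W$ into invariant $F_\sigma$ sets $W_j$, closed subgroups $S_j\le L$, and continuous equivariant maps $\pi_j\colon W_j\to L/S_j$ which are bijective on every orbit.
\end{lemma}

\begin{proof}
By the slice theorem \cite[Theorem II.5.4]{Bre}, every $w\in W$ has an invariant open neighborhood $U_w$ with a continuous equivariant map $\pi\colon U_w\to L/L_w$. We have $L_u\le L_{\pi(u)}$ for $u\in U_w$. Let $U_w'$ be the set where equality holds, that is, the union of the orbits on which $\pi$ is bijective. It equals $L\cdot C$, where $C$ is the set of $L_w$-fixed points in $\pi^{-1}(\{L_w\})$. Hence it is closed in $U_w$.

If $u\in U_w$ and $L_u$ has the same dimension and the same number of components as $L_w$, then $u\in U_w'$. Apply the Lindel\"of property separately for each value of these two integers. It follows that countably many of the invariant locally closed sets $U_w'$ cover $W$. Remove from each of them its predecessors.
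\end{proof}

Part (2) of the next lemma is a special case of a theorem of Kuratowski \cite{Kur}.

\begin{lemma}\label{lem:manifold}
Let $M,M'$ be nonempty closed smooth manifolds of dimension $d\ge1$.
\begin{enumerate}
\item There is a bijection $M\to M'$ with $\sigma$-compact graph.
\item There is an $F_\sigma$-measurable bijection $M\to2^\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\sigma$-compact spaces, write $A\approx B$ if there is a bijection $A\to B$ with $\sigma$-compact graph. This is an equivalence relation. It is compatible with finite products and with countable partitions into $\sigma$-compact sets.

For $j<d$, the space $\R^d$ contains a closed copy of $\N\times\R^j$, and shifting it gives $\R^d\sqcup\R^j\approx\R^d$. Cutting along a hyperplane then gives $\R^d\approx\R^d\sqcup\R^d\sqcup\R^{d-1}\approx\R^d\sqcup\R^d$. A triangulation partitions $M$ into finitely many open simplices, so $M\approx\R^d$. This proves (1).

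Since $\R\approx[0,1)$, we have $M\approx[0,1)^d$, and it suffices to prove (2) for $[0,1)$. The binary expansion $b\colon[0,1)\to2^\N$ is an $F_\sigma$-measurable injection. Its image omits exactly the eventually one sequences $q_1,q_2,\dots$. Choose distinct points $a_{n,j}$ $(n,j\ge1)$ of the image such that $a_{n,j}$ and $q_n$ share their first $n+j$ digits. Compose $b$ with the map which sends $a_{n,1}$ to $q_n$, sends $a_{n,j+1}$ to $a_{n,j}$, and fixes all other points. The result is a bijection. Each digit has been changed at only finitely many points, so it is $F_\sigma$-measurable.
\end{proof}

The following proposition replaces Mauldin's theorem.

\begin{proposition}\label{prop:param}
Let a compact metrizable group $H$ act on $X$ with all orbits infinite. Then there is an $F_\sigma$-measurable map $f\colon X\to2^\N$ which maps every orbit bijectively onto $2^\N$.
\end{proposition}

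\begin{proof}
By the Peter--Weyl theorem, there are closed normal subgroups $H=N_0\ge N_1\ge\cdots$ with trivial intersection such that each $H/N_n$ is a Lie group. For $n\ge1$, apply Lemma \ref{lem:slice} to the action of $L=N_{n-1}/N_n$ on $N_n\backslash X$. We define functions $c_{n,m},d_{n,m}\colon X\to\N$ for $m\ge1$ as follows. Suppose that $N_nx\in W_j$.
\begin{itemize}
\item If $L/S_j$ has finite size $c$, let $c_{n,1}(x)=c$, and let $d_{n,1}(x)$ be the number of $\pi_j(N_nx)$ in a fixed enumeration of $L/S_j$. Put $c_{n,m}(x)=d_{n,m}(x)=1$ for $m>1$.
\item Otherwise let $c_{n,m}(x)=2$ for all $m$, and let $(d_{n,m}(x))_m$ be the image of $\pi_j(N_nx)$ under a fixed $F_\sigma$-measurable bijection $L/S_j\to\{1,2\}^\N$, given by Lemma \ref{lem:manifold}.
\end{itemize}
All these functions have $F_\sigma$ level sets. The number $c_{n,m}(x)$ is determined by the number of $N_n$-orbits in $N_{n-1}x$, so by normality it is constant on $Hx$. The functions $(d_{n,m})_m$ induce a bijection from the set of $N_n$-orbits in $N_{n-1}x$ onto $\prod_m\{1,\dots,c_{n,m}(x)\}$.

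By compactness, every decreasing chain $N_0x_0\supset N_1x_1\supset\cdots$ intersects in exactly one point. Replace the double index $(n,m)$ by a single index $l\in\N$. We conclude that
\[(d_l)_l\colon Hx\longrightarrow\prod_l\{1,\dots,c_l(x)\}\]
is a bijection for every $x$. As $Hx$ is infinite, $c_l(x)\ge2$ for infinitely many $l$.

Consider the binary words $w(c,j)=1^{j-1}0$ for $1\le j<c$ and $w(c,c)=1^{c-1}$; thus $w(1,1)$ is empty. For fixed $c$, every infinite binary sequence begins with exactly one of these words. Hence the concatenation
\[f(x)=w(c_1(x),d_1(x))\,w(c_2(x),d_2(x))\cdots\]
is infinite and defines a bijection of each orbit onto $2^\N$. The preimage of a cylinder is a countable union of finite intersections of level sets of the $c_l$ and $d_l$, so it is $F_\sigma$.
\end{proof}

We now allow finite orbits.

\begin{definition}
A \emph{balanced pair} consists of continuous open surjections $p\colon X\to Z$ and $q\colon Y\to Z$ with the following properties. Their fibers $X_z$ and $Y_z$ are the orbits of actions of compact metrizable groups $H$ and $K$, respectively, and $|X_z|=|Y_z|$ for all $z\in Z$. A \emph{matching} is the graph of a bijection $X\to Y$ contained in $X\times_ZY=\{(x,y):p(x)=q(y)\}$.

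A \emph{piece} is a pair $(A,B)$ of locally closed sets $A\subset X$, $B\subset Y$ such that $p|_A$ and $q|_B$ form a balanced pair over $p(A)=q(B)$, for the actions of some closed subgroups of $H$ and $K$. A piece is \emph{terminal} if all its fibers are infinite.
\end{definition}

Fix invariant metrics on $X$ and $Y$. The point of the next lemma is that all orbits near a finite orbit split into small clusters of equal size.

\begin{lemma}\label{lem:cluster}
For every balanced pair and every $\varepsilon>0$, there are countably many pieces $(A_j,B_j)$ such that the $A_j$ partition $X$, the $B_j$ partition $Y$, and each piece either is terminal or consists of two sets of diameter at most $\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that $X_z=\{x_1,\dots,x_n\}$ and $Y_z=\{y_1,\dots,y_n\}$ are finite. Choose $0<\delta<\varepsilon/2$ so small that the open $\delta$-balls $U_i$ about the $x_i$ are disjoint, and likewise the open $\delta$-balls $U_i'$ about the $y_i$. Then $O_z=p(U_1)\cap q(U_1')$ is an open neighborhood of $z$.

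The group $H$ permutes the $U_i$ transitively. Hence for $w\in O_z$, the sets $X_w\cap U_i$ partition $X_w$ into $n$ nonempty sets of equal cardinality. Each is a single orbit of the stabilizer $H_{x_i}$, because $hU_i\cap U_i\ne\emptyset$ forces $hx_i=x_i$. The same holds in $Y$, so $|X_w\cap U_i|=|Y_w\cap U_i'|$. Thus for every locally closed $Z'\subset O_z$, the pairs
\[\bigl(U_i\cap p^{-1}(Z'),\ U_i'\cap q^{-1}(Z')\bigr)\qquad(1\le i\le n)\]
are pieces of diameter at most $\varepsilon$ which partition $p^{-1}(Z')$ and $q^{-1}(Z')$.

Let $O$ be the union of all the $O_z$. Choose a countable subcover and remove from each member its predecessors. This partitions $O$ into countably many sets $Z'$ as above. All fibers over the closed set $Z\setminus O$ are infinite, and they form one terminal piece.
\end{proof}

\begin{proposition}\label{prop:matching}
Every balanced pair has a matching which is $G_\delta$ in $X\times Y$.
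\end{proposition}

\begin{proof}
For a terminal piece $(A,B)$, choose $f\colon A\to2^\N$ and $f'\colon B\to2^\N$ as in Proposition \ref{prop:param}, and put
\[M(A,B)=\{(x,y)\in A\times_ZB:f(x)=f'(y)\}.\]
This is a matching of the piece. It is $G_\delta$, since the set where $f(x)\ne f'(y)$ is a countable union of products of $F_\sigma$ sets. For a piece which is not terminal, put $M(A,B)=A\times_ZB$, which is also $G_\delta$.

Let $\mathcal P_0=\{(X,Y)\}$. Obtain $\mathcal P_n$ from $\mathcal P_{n-1}$ by keeping the terminal pieces and subdividing each other piece by Lemma \ref{lem:cluster} with $\varepsilon=1/n$. The sets
\[M_n=\bigcup_{(A,B)\in\mathcal P_n}M(A,B)\]
decrease. The sets $A$ partition $X$, so the complement of $M_n$ is the union of the countably many $F_\sigma$ sets $(A\times Y)\setminus M(A,B)$. Hence $M=\bigcap_nM_n$ is $G_\delta$.

Let $x\in X$, and let $(A_n,B_n)\in\mathcal P_n$ be the piece with $x\in A_n$. If one of these pieces is terminal, there is exactly one $y$ with $(x,y)\in M$. Otherwise the set of such $y$ is $\bigcap_n(B_n\cap Y_{p(x)})$. This is a decreasing intersection of nonempty compact sets whose diameters tend to zero, so it is again a single point. By symmetry, every $y\in Y$ is matched with exactly one $x$.
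\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gdelta}]
By the index condition, the maps from $G/K$ and $H\backslash G$ to $H\backslash G/K$ form a balanced pair. Let $M$ be a $G_\delta$ matching. It remains to select one point from each of the nonempty compact sets $gK\cap Hg$, for which we use the classical lexicographic method.

Choose continuous functions $u_1,u_2,\dots\colon G\to[0,1]$ which separate points. Let $T_0$ be the set of $g\in G$ such that $(u_n(g))_n$ is lexicographically least among the values on $gK\cap Hg$. By successive minimization, $T_0$ meets each set $gK\cap Hg$ exactly once. We have $g\notin T_0$ if and only if, for some $n,m\in\N$, there is $(h,k)\in H\times K$ with
\[hg=gk,\qquad u_i(hg)=u_i(g)\ \ (i<n),\qquad u_n(hg)\le u_n(g)-1/m.\]
For fixed $n,m$ this is a closed condition on $g$, since $H\times K$ is compact. Thus $T_0$ is $G_\delta$, and
\[T=\{g\in T_0:(gK,Hg)\in M\}\]
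is a $G_\delta$ common transversal.
\end{proof}

\section{Proof of Theorem \ref{thm:Lie}}

The obstruction to an $F_\sigma$ transversal is already visible on one side.

\begin{lemma}\label{lem:retract}
Let $H$ be a compact subgroup of a Polish group $G$, and suppose that $G=\bigsqcup_{t\in T}tH$ for an $F_\sigma$ set $T$. Then $T$ is also $G_\delta$, and $H$ is a retract of an open neighborhood of $H$ in $G$.
\end{lemma}

\begin{proof}
The product of a closed set and a compact set is closed, and $H\setminus\{1\}$ is $\sigma$-compact. So $G\setminus T=T(H\setminus\{1\})$ is $F_\sigma$.

By the Baire category theorem, there is a closed set $C\subset T$ such that $CH$ has nonempty interior $O$. We have $O=OH$. After a left translation of $T$, we may assume $1\in C\cap O$. Multiplication $C\times H\to CH$ is a continuous closed bijection, hence a homeomorphism. Therefore $ch\mapsto h$ is a continuous retraction of $O$ onto $H$.
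\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Lie}]
$(1)\Rightarrow(2)$. Apply Lemma \ref{lem:slice} to the action $(h,k)\cdot g=hgk^{-1}$ of $H\times H$ on $G$. Fix $j$ with $W_j\neq\emptyset$, and choose $x\in W_j$ such that $\pi_j(x)$ is the base point. Then $S_j$ is the stabilizer of $x$. Its projections to the two factors are the isomorphic Lie groups $L=H\cap xHx^{-1}$ and $L'=H\cap x^{-1}Hx$. The manifolds $H/L$ and $H/L'$ have the same dimension, and the same cardinality by the index condition. So there is a bijection $\varphi\colon H/L\to H/L'$ with $\sigma$-compact graph; in positive dimension this is Lemma \ref{lem:manifold}.

The natural map $(H\times H)/S_j\to H/L\times H/L'$ is a locally trivial bundle. Its two components are the orbit maps of $1\times H$ and $H\times1$. Patch local sections over a finite partition of the base into locally closed sets, and let $Q_j$ be the image of the graph of $\varphi$ under the resulting section. Then $Q_j$ is $\sigma$-compact and meets every orbit of $1\times H$ and every orbit of $H\times1$ exactly once. Since $\pi_j$ is an equivariant bijection on each double coset, $\bigcup_j\pi_j^{-1}(Q_j)$ is an $F_\sigma$ common transversal.

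$(2)\Rightarrow(1)$. We use a variant of the Hartman--Mycielski construction \cite{HM}. Let $d$ be a bi-invariant compatible metric on $H$. Let $G$ be the Polish group of measurable maps $[0,1]\to H$ modulo null sets, with the metric $\int_0^1d(x(t),y(t))\,dt$. It contains $H$ as the constant maps.

We check the index condition. Let $x\in G$, and let $a\in H$ lie in its essential range. If $h\in H\cap xHx^{-1}$, then $x(t)^{-1}hx(t)$ is almost everywhere constant, and this constant must be $a^{-1}ha$. Hence
\[H\cap x^{-1}Hx=x^{-1}(H\cap xHx^{-1})x=a^{-1}(H\cap xHx^{-1})a,\]
and the two indices agree.

By (2) and Lemma \ref{lem:retract}, there is a retraction onto $H$ whose domain contains an open ball $B$ about $1\in G$. This ball is contractible: at time $t$, replace the values on $[0,t]$ by $1$. Composing with the retraction, we see that the nonempty open subset $B\cap H$ of $H$ is contractible in $H$. A compact group with such a subset is a Lie group, by Hofmann and Kramer \cite[Theorem A]{HK}.

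The last assertion of the theorem is part of Lemma \ref{lem:retract}.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}

Outside $G_c$ we use the following result, which is contained in Hu's preprint \cite[Theorem 5.1]{Hu}. To keep the paper self-contained, we prove it in the appendix.

\begin{theorem}[Hu]\label{thm:Hu}
Let a Polish group $\Gamma$ act continuously on a Polish space $W$ with all orbits uncountable. Then there is a Borel map $\gamma\colon W\times2^\N\to\Gamma$ such that $\gamma(w,r)w=\gamma(w',r')w'$ implies $r=r'$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
If $T$ is a Borel common transversal, then the index condition holds. The covolume condition follows by testing compatibility on $S=T\cap G_c$.

Conversely, assume both conditions. Proposition \ref{prop:countable} and Lemma \ref{lem:lift} take care of $G_c$. Put $X_u=X\setminus X_c$ and $Y_u=Y\setminus Y_c$. By the index condition, these are exactly the sets of points with uncountable orbit under $H$ and $K$, respectively. In particular they are $G_\delta$, hence Polish.

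Let $\gamma$ be given by Theorem \ref{thm:Hu} for the action of $K$ on $Y_u$, and fix a Borel injection $e\colon X_u\to2^\N$. For $x\in X_u$, put
\[t(x)=s(x)\,\gamma\bigl(Hs(x),e(x)\bigr)^{-1}.\]
Then $t(x)K=x$. The coset $Ht(x)=\gamma(Hs(x),e(x))\cdot Hs(x)$ determines $e(x)$, and hence $x$. So $\alpha(x)=Ht(x)$ is a Borel injection $X_u\to Y_u$. Symmetrically, there is a Borel map $t'\colon Y_u\to G$ with $Ht'(y)=y$ such that $\beta(y)=t'(y)K$ is injective.

The Schr\"oder--Bernstein construction gives a Borel partition $X_u=X_1\sqcup X_2$ with $X_2\subset\beta(Y_u)$ and $Y_u=\alpha(X_1)\sqcup\beta^{-1}(X_2)$. The Borel set $t(X_1)\cup t'(\beta^{-1}(X_2))$ meets every coset in $X_u$ and every coset in $Y_u$ exactly once. Its union with the set found in $G_c$ is a Borel common transversal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Part (1) follows from Theorem \ref{thm:closed} and Proposition \ref{prop:covol}(1). In part (2), the Haar measure of a Borel common transversal equals both covolumes. Conversely, if the covolumes agree, apply Propositions \ref{prop:covol}(2) and \ref{prop:countable} and Lemma \ref{lem:lift}, noting that $G_c=G$.
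\end{proof}

\section{Examples and applications}

In the first two examples $H$ is normal, so every one-sided transversal is a common transversal.

\begin{example}\label{ex:torus}
The subgroup $H=\{\pm1\}^\N$ of $G=(S^1)^\N$ has no $F_\sigma$ transversal. Otherwise Lemma \ref{lem:retract} gives a retraction onto $H$ from a neighborhood of $H$. This neighborhood contains the $n$-th coordinate circle for large $n$. The retraction is constant on the circle, since $H$ is totally disconnected. But the circle contains two points of $H$.
\end{example}

\begin{example}\label{ex:SU2}
The subgroup $\{\pm1\}$ of ${\rm SU}(2)=S^3$ has no locally closed transversal. Suppose that $S^3=T\sqcup(-T)$ with $T$ locally closed. Then $B_-=\overline T\setminus T$ and $B_+=-B_-$ are disjoint closed sets. Their union is $\overline T\cap\overline{-T}$, which is nonempty by connectedness. For the round metric $d$, the map
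\[x\mapsto\bigl(d(x,T)-d(x,-T),\ d(x,B_+)-d(x,B_-)\bigr)\in\R^2\]
is continuous and odd. Its first coordinate vanishes only on $B_+\cup B_-$, where the second does not vanish. This contradicts the Borsuk--Ulam theorem.
\end{example}

\begin{example}\label{ex:affine}
The covolume condition cannot be omitted from Theorem \ref{thm:closed}. Let $G=\R\rtimes\Z$, where the generator acts by multiplication by a transcendental number $\tau>1$. Let $H=K$ be the group of integers in $\R$. For $g=(t,n)$, both indices equal $1$ if $n=0$ and $\aleph_0$ otherwise, so the index condition holds. On the line $\R\times\{1\}$, the left and right actions of $H$ are the translations by $\Z$ and by $\tau\Z$. A Borel common transversal would meet this line in a set whose Lebesgue measure is both $1$ and $\tau$.
\end{example}

\begin{example}
Let $H$ be a closed subgroup of a Polish group $G$, and suppose that $H$ is a Lie group with finitely many components. The component count used in \cite[\S2]{AT} for compact $H$ still gives the index condition. Indeed, $L=H\cap gHg^{-1}$ and $H\cap g^{-1}Hg$ are isomorphic Lie groups. Both have index $2^{\aleph_0}$ in $H$ if $\dim L<\dim H$, and index $|\pi_0(H)|/|\pi_0(L)|$ otherwise. By Corollary \ref{cor:main}, $H$ has a Borel common transversal. This applies to every real algebraic subgroup of ${\rm GL}(n,\R)$.
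\end{example}

\begin{remark}
For noncompact subgroups, Theorem \ref{thm:closed} settles existence but not the optimal rank. We do not know whether a pair of closed subgroups with a Borel common transversal always has a $G_\delta$ one.
\end{remark}

\appendix

\section{Coding reals in uncountable orbits}

We prove Theorem \ref{thm:Hu}. As in \cite{Hu}, the proof pairs points by small moves inside nested regions and records the finitely many possible products of these moves. Our variant starts from every point of $W$ and does not use category quantifiers.

Fix a countable dense subgroup $\Lambda\le\Gamma$ and a complete compatible metric $D$ on $\Gamma$. Let $|g|$ be the distance from $g$ to $1$ in a left-invariant compatible metric. Call a Borel set $A\subset W$ \emph{admissible} if $\{g:gw\in A\}$ is open for every $w\in W$. Open sets are admissible, and admissibility is preserved by translations, finite intersections and countable unions. For admissible $A$, put
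\[\rho(w,A)=\inf\{|g|:gw\in A\}\in[0,\infty],\qquad A^*=\{w:\rho(w,A)=0\}.\]
The infimum may be taken over $\Lambda$, so $\rho(\cdot,A)$ is Borel. We have $\rho(gw,A)\ge\rho(w,A)-|g|$, so the sets $\{\rho(\cdot,A)>t\}$ are admissible. Moreover $A\subset A^*\subset\overline A$.

\begin{lemma}\label{lem:split}
Let $U\subset W$ be admissible, and let $N\subset\Gamma$ be an open identity neighborhood. There are $\lambda_k\in\Lambda\cap N$ and admissible subsets $A_{k,0}$ and $A_{k,1}=\lambda_kA_{k,0}$ of $U$, for $k\in\N$, with the following properties.
\begin{enumerate}
\item[(a)] The sets $A_{k,i}^*$ are pairwise disjoint.
\item[(b)] For every $w\in U$, $i\in\{0,1\}$ and open identity neighborhood $N'$, there are $k\in\N$, $u\in\Lambda\cap N'$ and $a\in\{1,\lambda_k,\lambda_k^{-1}\}$ with $auw\in A_{k,i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
List all pairs $(\lambda_k,B_k)$ such that $\lambda_k\in\Lambda\cap N$, the set $B_k$ is a nonempty member of a fixed countable base of $W$, and $\overline{B_k}\cap\lambda_k\overline{B_k}=\emptyset$. Define recursively
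\[P_k=\bigcup_{l<k}(A_{l,0}\cup A_{l,1}),\qquad A_{k,0}=\{w\in B_k\cap U\cap\lambda_k^{-1}U:\rho(w,P_k)>2|\lambda_k|\}.\]
Then $\rho(\cdot,P_k)\ge|\lambda_k|>0$ on $A_{k,0}^*\cup A_{k,1}^*$. Together with the choice of $B_k$, this gives (a).

Let $w\in U$. If $\rho(w,P_k)=0$ for some $k$, then $w\in A_{l,j}^*$ for some $l,j$. So $uw\in A_{l,j}$ for some $u\in\Lambda\cap N'$, and (b) follows. Assume therefore that $\rho(w,P_k)>0$ for all $k$, and put $P=\bigcup_kP_k$.

We claim that $\rho(w,P)=0$. The stabilizer of $w$ is closed and has empty interior. If $\rho(w,P)>0$, we can therefore find $\lambda\in\Lambda\cap N$ with $\lambda w\in U\setminus\{w\}$ and $2|\lambda|<\rho(w,P)$. Then $w\in A_{k,0}\subset P$ for some $k$ with $\lambda_k=\lambda$, a contradiction.

Given $\varepsilon>0$, choose $k$ with $\rho(w,P_k)<\varepsilon$, and then $g$ with $|g|<\rho(w,P_k)$ and $gw\in P$. Then $gw\in A_{l,j}$ for some $l\ge k$ and some $j$, and
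\[|\lambda_l|\le\rho(gw,P_l)\le\rho(gw,P_k)<2\varepsilon.\]
Hence $\rho(w,A_{l,i})<3\varepsilon$ for both values of $i$. Since $\varepsilon$ is arbitrary, (b) holds with $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hu}]
For finite sequences $\sigma$ in $\N\times\{0,1\}$ we define admissible sets $U_\sigma$ and finite sets $F_\sigma\subset\Lambda$. Start with $U_\emptyset=W$ and $F_\emptyset=\{1\}$. If $\sigma$ has length $n$, choose a symmetric open identity neighborhood $N$ with $D(gf,f)<2^{-n}$ for all $g\in N$ and $f\in F_\sigma$. Apply Lemma \ref{lem:split} to $U_\sigma$ and $N$, and put
\[U_{\sigma(k,i)}=A_{k,i},\qquad F_{\sigma(k,i)}=\{1,\lambda_k,\lambda_k^{-1}\}F_\sigma.\]
By (a) and induction, the sets $U_\sigma^*$ with $\sigma$ of a given length are pairwise disjoint.

Given $(w,r)\in W\times2^\N$, we choose recursively sequences $\sigma_n$ of length $n$, elements $a_n\in F_{\sigma_n}$ and elements $b_n\in\Lambda$ with $a_nb_nw\in U_{\sigma_n}$. Start with $a_0=b_0=1$. Apply (b) to the point $a_nb_nw$, the bit $i=r(n+1)$ and
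\[N'=\{u:D(a_n^{-1}ua_nb_n,b_n)<2^{-n}\}.\]
Take the first suitable triple $(k,u,a)$ in a fixed enumeration of $\N\times\Lambda\times\Lambda$, and put
\[\sigma_{n+1}=\sigma_n(k,i),\qquad a_{n+1}=aa_n,\qquad b_{n+1}=a_n^{-1}ua_nb_n.\]
Then $a_{n+1}b_{n+1}w=aua_nb_nw\in U_{\sigma_{n+1}}$, and all choices are Borel in $(w,r)$.

Both $(a_n)$ and $(b_n)$ are $D$-Cauchy, so $\gamma(w,r)=\lim_na_nb_n$ exists and is Borel. For $m\ge n$ we have $a_mb_mw\in U_{\sigma_n}$, and $a_mb_m\gamma(w,r)^{-1}\to1$. Hence $\gamma(w,r)w\in U_{\sigma_n}^*$ for every $n$. This point therefore determines every $\sigma_n$, and with them $r$.
\end{proof}

\end{document}
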